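\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\title[Sharp Schauder estimates of every order]{Sharp Schauder estimates of every order for degenerate Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
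We prove boundary Schauder estimates without loss for $\det D^2u=g\,\mathrm{dist}^\alpha(\cdot,\p\Om)$, $\alpha>0$. If $0<g\in C^{k,\beta}$, the boundary and the boundary data are $C^{k+2,\beta}$, and $u$ separates quadratically from its tangent plane, then $u\in C^{k+2,\beta}$ up to the boundary whenever $k+\beta\le\alpha$ or $\alpha$ is an integer. This range is optimal. The tangential estimates hold with no restriction on $k+\beta$. On smooth uniformly convex domains with smooth boundary data, the separation hypothesis can be dropped from the theorem if and only if $\alpha<1$.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the optimal boundary regularity, in H\"older spaces, of convex solutions $u\in C(\ov\Om)$ to
\begin{equation}\label{MA}
\det D^2u=g\,d^\alpha\quad\text{in }\Om,\qquad u=\ph\quad\text{on }\p\Om.
\end{equation}
Here $\Om\subset\R^n$, $n\ge2$, is a bounded convex domain, $d$ is the distance to $\p\Om$, $\alpha>0$, and $g\ge0$ is bounded. Solutions are understood in the sense of Aleksandrov. We show that $u$ gains two full derivatives over $g$ in every H\"older class in which the factor $d^\alpha$ does not itself prevent this.

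For $\alpha=0$ the boundary theory goes back to Ivochkina, Krylov \cite{K} and Caffarelli-Nirenberg-Spruck \cite{CNS}, and the sharp Schauder estimates are due to Trudinger-Wang \cite{TW} and Savin \cite{S1}. For $\alpha>0$, Savin \cite{S2} proved $C^2$ estimates at the boundary. Building on them, Le and Savin \cite[Theorem 1.2]{LS} obtained $u\in C^{2,\beta}$ for $C^{2,\beta}$ boundary and boundary data, under the conditions
\begin{equation}\label{LSrange}
\beta<\frac2{2+\alpha},\qquad \beta\le\alpha,\qquad g\in C^{\beta(2+\alpha)/2}.
\end{equation}
They deduced that the Monge-Amp\`ere eigenfunctions of Lions \cite{Li} are smooth up to the boundary in smooth uniformly convex domains; the planar case is due to Hong-Huang-Wang \cite{HHW}. The step from $C^{2,\beta}$ to $C^\infty$ in \cite{LS} uses a hodograph transform, which requires $\p\Om$ to be a level set of $u$. The same transform underlies the regularity results of Le \cite{Le} and Huang-L\"u \cite{HL} for $\det D^2u=|u|^p$. See \cite{CJLL,QY} for recent work on related degenerate problems with zero boundary values. To our knowledge, \eqref{LSrange} has remained the best range for \eqref{MA}.

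We fix some terminology. Throughout,
$$s=k+\beta,\qquad k\in\{0,1,2,\dots\},\quad 0<\beta<1,\qquad C^s:=C^{k,\beta}.$$
We call $s$ \emph{admissible} if $s\le\alpha$ or $\alpha$ is an integer, that is, if $t^\alpha\in C^s([0,1])$. The tangent plane of $u$ at $z\in\p\Om$ is the supporting affine function $\ell_z$ with the largest inward slope. As in \cite{S1,S2,LS}, $u$ \emph{separates quadratically at $z$} if $u-\ell_z\ge\mu|x-z|^2$ on $\p\Om$ for some $\mu>0$.

Our main result is the following.

\begin{theorem}\label{T1}
Let $\alpha>0$ and let $s$ be admissible. Suppose that $u$ solves \eqref{MA} and separates quadratically at $0\in\p\Om$, that $g(0)>0$, and that near the origin
$$\p\Om\in C^{s+2},\qquad \ph\in C^{s+2},\qquad g\in C^s.$$
Then $u\in C^{s+2}(\ov\Om\cap B_\delta)$ for some $\delta>0$.
\end{theorem}

For $k=0$ this removes the first condition in \eqref{LSrange} and weakens the third to $g\in C^\beta$. For $k\ge1$ it gives estimates of every order with general boundary data. The range cannot be enlarged. By \cite[Theorem 1.1]{S2}, $u-\ell_0$ is comparable to $|x|^{2+\alpha}$ on a segment entering $\Om$ at $0$, so the conclusion fails for \emph{every} solution when $s$ is not admissible. The next theorem shows that this obstruction affects only the normal direction.

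\begin{theorem}\label{T2}
Assume the hypotheses of Theorem \ref{T1}, except that $s$ need not be admissible. Then, near the origin, the restrictions of $D^2u$ to the level sets of $d$ are uniformly bounded in $C^s$. Moreover
\begin{equation}\label{decomp}
D^2u=S+a\,d^\alpha\,Dd\otimes Dd,
\end{equation}
where the matrix $S$ has rank $n-1$, $a>0$, and $S$ and $a$ are $C^\beta$ up to the boundary.
\end{theorem}

Theorem \ref{T1} implies that the eigenfunctions are exactly as regular as the domain. In \cite[Theorems 1.3 and 1.4]{LS} regularity was obtained for $s<\frac2{2+n}$ and for $C^\infty$ domains.

\begin{corollary}\label{C3}
Let $\Om$ be uniformly convex, and let $u\not\equiv0$ be a convex solution of $\det D^2u=(\lambda|u|)^n$ in $\Om$, $u=0$ on $\p\Om$. For every noninteger $s>0$, we have $u\in C^{s+2}(\ov\Om)$ if and only if $\p\Om\in C^{s+2}$.
\end{corollary}

Quadratic separation is a hypothesis on the solution. When $\alpha=0$ it is automatic for uniformly convex domains and $C^3$ data \cite{TW,S1}. Our last two theorems determine when it can be dropped for $\alpha>0$.

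\begin{theorem}\label{T4}
Let $0<\beta\le\alpha<\gamma\le1$. Suppose that $\Om$ is uniformly convex, $\p\Om,\ph\in C^{3,\gamma}$, and $g\in C^\beta(\ov\Om)$ is positive. Then the solution of \eqref{MA} separates quadratically at every boundary point, and $u\in C^{2,\beta}(\ov\Om)$.
\end{theorem}

\begin{theorem}\label{T5}
Consider $\det D^2u=g_0\,(1-|x|^2)^\alpha$ in $B_1$, with $u=\ph$ on $\p B_1$.
\begin{enumerate}
\item[(a)] If $0<\alpha<1$ and $g_0=1$, there is $\ph\in C^{3,\alpha}$ for which $u\notin C^{1,1}$.
\item[(b)] If $\alpha\ge1$ and $g_0=1$, there is $\ph\in C^{3,1}$ for which $u\notin C^2$.
\item[(c)] If $\alpha\ge1$, there are a quadratic polynomial $\ph$, an admissible $s$ and a positive $g_0\in C^s(\ov B_1)$ for which $u\notin C^{s+2}$. If $\alpha$ is not an integer, one can take $g_0=1$.
\end{enumerate}
In each case the regularity fails in every neighborhood of $e_n$ in $\ov B_1$.
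\end{theorem}

We do not determine the best regularity that survives for $\alpha\ge1$ without separation.

The two losses in \eqref{LSrange} have a common source. A boundary section of height $r^2$ has width $r$ and depth $r^\kappa\gg r$, where $\kappa=\frac2{2+\alpha}$. In \cite{LS}, $u$ is compared there with a single model solution, so the variation of $g$ and of the tangential Hessian over the depth of the section counts as an error. We compare $u$ instead with polynomials in the tangential variables whose coefficients solve a nonlinear system of ordinary differential equations in $d$. Only the tangential variation is then an error. This gives sharp estimates for $u$ on each level set of $d$. A transport equation gives the corresponding estimates for the normal derivative, and the remaining derivatives come from the equation.

The estimates of \cite{S2,LS} with a small exponent are our starting point. The iteration follows Caffarelli's perturbation method \cite{C2,CC}. The use of polynomials in only some of the variables comes from the partial Schauder theory of linear equations; see \cite{DK,D}.

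The paper is organized as follows. Section \ref{s2} contains the quantitative form of Theorems \ref{T1} and \ref{T2} and the main approximation result, Proposition \ref{P}. The proposition is proved in Section \ref{s3} and the two theorems in Section \ref{s4}. Section \ref{s5} treats the global results and the examples. Three auxiliary lemmas are proved in Section \ref{s6}.

\section{Quantitative form of the estimates}\label{s2}

We write $x=(x',x_n)$, and $(y,t)\in\R^{n-1}\times\R$ for coordinates in which the boundary is flat; the index $n$ then refers to $t$. Balls in $\R^{n-1}$ are denoted by $B_r'$. Let
$$\kappa=\frac2{2+\alpha}\in(0,1),\qquad F_r(y,t)=(ry,r^\kappa t),\qquad Q_r=\ov{B'_r}\times[0,r^\kappa],$$
$$U_0(y,t)=\frac12|y|^2+\frac{t^{2+\alpha}}{(1+\alpha)(2+\alpha)},\qquad \beta_0=\min\{\alpha,\kappa\beta\}.$$
For a function on a cylinder $E$ we use the tangential norms
$$\|f\|'_{\nu;E}=\sup_t\|f(\cdot,t)\|_{C^\nu}.$$
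Let $\cP$ be the space of polynomials in $y$ of degree at most $k+2$, with $|a|$ the largest modulus of a coefficient of $a$. Let $\Pi f\in\cP$ be the Taylor polynomial of $f$ at $y=0$. If $f$ depends also on $t$, then $\Pi$ is applied for each fixed $t$.

Fix $\mu\in(0,1)$ and assume the following.
\begin{enumerate}
\item[(H1)] $B_\mu(\mu e_n)\subset\Om\subset\{x_n>0\}\cap B_{1/\mu}$, and in $B_\mu$ the boundary is a graph $x_n=q(x')$ with $\|q\|_{C^{s+2}(B'_\mu)}\le1/\mu$.
\item[(H2)] $\ell_0=0$, $u\ge\mu|x|^2$ on $\p\Om$, and $u=\ph(x')$ on $\p\Om\cap B_\mu$ with $\|\ph\|_{C^{s+2}(B_\mu')}\le1/\mu$.
\item[(H3)] $\det D^2u\le1/\mu$ in $\Om$. In $\Om\cap B_\mu$ we have $\det D^2u=g\,d^\alpha$, $g\ge\mu$ and $\|g\|_{C^s}\le1/\mu$.
\end{enumerate}
Constants depending only on $n,\alpha,s,\mu$ are called universal. Near the origin $d\in C^{s+2}$ (see \cite[Section 14.6]{GT}), and $(x',d)$ is a system of coordinates. We write $N_\delta$ for the neighborhood $\{|x'|\le\delta,\ 0\le d\le\delta\}$ of $0$ in $\ov\Om$, and compute tangential norms on $N_\delta$ in these coordinates.

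\begin{theorem}\label{TQ}
Assume (H1)--(H3). There are universal $\delta,C$ such that $\|D^2u\|'_{s;N_\delta}\le C$, and \eqref{decomp} holds with $\|S\|_{C^\beta(N_\delta)}+\|a\|_{C^\beta(N_\delta)}\le C$. If $s$ is admissible, then $\|u\|_{C^{s+2}(N_\delta)}\le C$.
\end{theorem}

This contains Theorems \ref{T1} and \ref{T2}. We shall use the following known result, which is Theorem 2.2, Proposition 2.4 and Lemma 2.5 (with its proof) in \cite{LS}. It rests on \cite[Theorem 2.4]{S2}.

\begin{theorem}[Le-Savin]\label{TLS}
Assume (H1)--(H3). Then $\|u\|_{C^{2,\beta_0}(\ov\Om\cap B_c)}\le C$. There is a linear map $T$ preserving $\{x_n>0\}$, with $|T|,|T^{-1}|\le C$, such that for every $\eps>0$ and all $r\le r(\eps)$ the function $u_r(x)=r^{-2}u(TF_rx)$ satisfies
$$\|u_r\|_{C^{2,\beta_0}}\le C,\qquad|u_r-U_0|\le\eps\qquad\text{in }(TF_r)^{-1}\ov\Om\cap\{U_0<1/2\}.$$
Here $c,C$ are universal, and $r(\eps)>0$ depends only on $\eps,n,\alpha,s,\mu$.
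\end{theorem}

After flattening the boundary, the problem takes the form
\begin{equation}\label{flat}
\det(D^2v+v_t\Gamma)=t^\alpha G,\qquad v(y,0)=\phi(y),
\end{equation}
where $\Gamma(y,t)$ is a symmetric matrix. This form is preserved by the rescaling
\begin{equation}\label{scale}
v_r=r^{-2}v\circ F_r,\quad \Gamma_r=r^{-\kappa}F_r(\Gamma\circ F_r)F_r,\quad G_r=G\circ F_r,\quad\phi_r(y)=r^{-2}\phi(ry).
\end{equation}

\begin{definition}
A solution $v$ of \eqref{flat} in $Q_2$ is \emph{$\eps$-flat} if, for all $0<r\le1$,
$$\|v_r-U_0\|_{C^{2,\beta_0/2}(Q_2)}+\|\Gamma_r\|_{C^s(Q_2)}+\|G_r-1\|_{C^s(Q_2)}+\big\|\phi_r-\tfrac12|y|^2\big\|_{C^{s+2}(B_2')}\le\eps.$$
\end{definition}

We use a different chart at each boundary point. It is essential that in all of them the horizontal slices are level sets of $d$.

\begin{lemma}[Charts]\label{chart}
Assume (H1)--(H3) and let $\eps>0$. For each $z\in\p\Om\cap B_c$ there is a diffeomorphism
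$$\Phi_z(x)=\big(\pi_z(x-z),\,c_z\,d(x)\big)$$
from a neighborhood of $z$ in $\ov\Om$ onto $Q_2$, where $\pi_z:\R^n\to\R^{n-1}$ is linear with $\ker\pi_z=\ker D^2u(z)$, such that $v=C_*(u-\ell_z)\circ\Phi_z^{-1}$ is an $\eps$-flat solution. With $J=D\Phi_z$,
\begin{equation}\label{hess}
C_*D^2u=J^T\big((D^2v+v_t\Gamma)\circ\Phi_z\big)J.
\end{equation}
The positive numbers $c^{-1}$, $c_z^{\pm1}$, $C_*^{\pm1}$ and the $C^{s+2}$ norms of $\Phi_z^{\pm1}$ are bounded in terms of $\eps,n,\alpha,s,\mu$.
\end{lemma}

The main step in the proof of Theorem \ref{TQ} is the next proposition.

\begin{proposition}[Approximation by tangential polynomials]\label{P}
There are $\eps,C>0$, depending only on $n,\alpha,s$, with the following property. If $v$ is $\eps$-flat, then for each $r\in(0,1]$ there is $P^r\in C^2([0,1];\cP)$ such that $w=v_r-P^r$ satisfies
\begin{gather}
|w|\le Cr^s\quad\text{in }Q_1,\label{Pa}\\
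\|w(\cdot,\tfrac12)\|_{C^{s+2}(B'_{1/2})}+\|w_t(\cdot,\tfrac12)\|_{C^{s+1}(B'_{1/2})}\le Cr^s,\label{Pb}\\
|w_t|\le C\big(r^s+\|D_y^2w\|_{L^\infty(Q_1)}\big)\quad\text{in }B'_{1/4}\times[0,\tfrac12].\label{Pc}
\end{gather}
\end{proposition}

Its proof uses two facts about linear operators
\begin{equation}\label{lin}
\cL w=A^{ij}w_{ij}+Bw_t,\qquad A=(A^{ij})\ge0,\qquad A^{nn}=1,
\end{equation}
with continuous coefficients. The model is the Grushin operator $L=\p_{tt}+t^\alpha\Delta_y$, whose coefficient matrix we call $A_0$. For $a\in\cP$ put
$$\cH a=\sum_{j\ge0}\cK^j(ta),\qquad\text{where}\quad \cK f(y,t)=-\int_0^t(t-\tau)\tau^\alpha\Delta_yf(y,\tau)\,d\tau.$$
The sum is finite, and $h=\cH a$ is the solution in $C^2([0,1];\cP)$ of $Lh=0$, $h(\cdot,0)=0$, $h_t(\cdot,0)=a$. The first fact extends \cite[Lemma 2.7]{LS} to higher order.

\begin{lemma}\label{approx}
There are $C_0$, $\theta\in(0,\frac14)$ and $\delta_0>0$, depending only on $n,\alpha,s$, such that the following holds. If $w\in C^2(Q_1)$ and
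$$|w|\le1,\qquad |A-A_0|+|B|+|\cL w|+|w(\cdot,0)|\le\delta_0\qquad\text{in }Q_1,$$
then $|w-\cH a|\le\frac12\theta^{s+2}$ in $Q_\theta$ for some $a\in\cP$ with $|a|\le C_0$.
\end{lemma}

The second is a partial Schauder estimate of a known type \cite{DK,D}.

\begin{lemma}\label{partial}
Let $\cL$ be uniformly elliptic in $E=\ov{B_1'}\times[\frac14,\frac34]$, and let $E'=\ov{B_{1/2}'}\times[\frac38,\frac58]$. Suppose that for $0\le j\le k$ we have $D_y^jw\in C^2(E)$ and $D_y^{j+1}Dw,\ D_y^jA,\ D_y^jB\in C^\beta(E)$. Then
$$\|Dw\|'_{s+1;E'}\le C\big(\|w\|_{L^\infty(E)}+\|\cL w\|'_{s;E}\big),$$
where $C$ depends only on $n,s$, the ellipticity constants, and the $C^\beta$ norms of $D_y^jA$ and $D_y^jB$ for $j\le k$.
\end{lemma}

Lemmas \ref{chart}, \ref{approx} and \ref{partial} are proved in Section \ref{s6}.

\section{Proof of Proposition \ref{P}}\label{s3}

In this section $v$ is $\eps$-flat, and constants depend only on $n,\alpha,s$.

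\subsection{The equation solved for $v_{tt}$}
Our comparison functions need not be convex. We therefore write the equation in a form whose ellipticity requires only tangential convexity. For a symmetric matrix $H=\left(\begin{smallmatrix}M&p\\p^T&H_{nn}\end{smallmatrix}\right)$ with $M>0$, let
$$\Theta(H,f)=\frac{\det H-f}{\det M}=H_{nn}-p^TM^{-1}p-\frac f{\det M}.$$
Then
\begin{equation}\label{dTheta}
\frac{\p\Theta}{\p H}=\zeta\otimes\zeta+\frac f{\det M}\begin{pmatrix}M^{-1}&0\\0&0\end{pmatrix},\qquad\zeta=(-M^{-1}p,1).
\end{equation}
This matrix is nonnegative if $f\ge0$, does not depend on $H_{nn}$, and has $(n,n)$ entry $1$. Set
$$\cF_r[P]=\Theta(D^2P+P_t\Gamma_r,\,t^\alpha G_r),$$
so that $\cF_r[v_r]=0$. Suppose that $\|P-U_0\|_{C^2(Q_1)}\le\eta$, with $\eps\le\eta$ and $\eta$ small. Integrating \eqref{dTheta} along the segment from $P$ to $v_r$, we obtain an operator of the form \eqref{lin}, with $B=\operatorname{tr}(A\Gamma_r)$, such that
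\begin{equation}\label{diff}
\cL(v_r-P)=-\cF_r[P],\qquad|A-A_0|+|B|\le C\eta\quad\text{in }Q_1.
\end{equation}

\subsection{A family of approximate solutions}
For each fixed $t$, let $\hat\Gamma_r$ and $\hat G_r$ be the Taylor polynomials of degree $k$ in $y$ of $\Gamma_r$ and $G_r$ at $y=0$. Nothing is expanded in $t$. By \eqref{scale} and flatness at scale $1$,
\begin{equation}\label{taylor}
\|\Gamma_r-\hat\Gamma_r\|'_{s;Q_1}+\|G_r-\hat G_r\|'_{s;Q_1}+\|\phi_r-\Pi\phi_r\|_{L^\infty(B_1')}\le C\eps r^s.
\end{equation}
Define $\hat\cF_r$ as $\cF_r$, with $\hat\Gamma_r,\hat G_r$ in place of $\Gamma_r,G_r$. For $a\in\cP$, let $P(r,a)$ be the function $P\in C^2([0,1];\cP)$ which solves
\begin{equation}\label{ode}
\Pi\hat\cF_r[P]=0,\qquad P(\cdot,0)=\Pi\phi_r,\qquad P_t(\cdot,0)=a.
\end{equation}
Since $P_{tt}$ enters $\hat\cF_r[P]$ linearly with coefficient $1$, this is an initial value problem for a second order ordinary differential equation in the finite dimensional space $\cP$.

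\begin{lemma}\label{family}
There is $\eta_0>0$ such that, if $\eps\le\eta\le\eta_0$, $0<r\le1$ and $|a|,|b|\le\eta$, then \eqref{ode} has a unique solution on $[0,1]$, and
\begin{enumerate}
\item[(i)] $\|P(r,a)-U_0\|_{C^2([0,1];\cP)}\le C\eta$;
\item[(ii)] $|P(r,a)-P(r,b)-\cH(a-b)|\le C\eta|a-b|$ in $Q_1$;
\item[(iii)] $|D_y^{k+3}\hat\cF_r[P(r,a)]|\le C\eta^2$ in $Q_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=P-U_0$. Expanding $\Theta$ at $(D^2U_0,t^\alpha)$ gives
$$\hat\cF_r[P]=LW+\p_tU_0\,\operatorname{tr}(A_0\hat\Gamma_r)-t^\alpha(\hat G_r-1)+\cR(t,X),$$
where $X=(D_y^2W,D_yW_t,W_t,\hat\Gamma_r,\hat G_r-1)$. The function $\cR$ is smooth in $X$ near $0$, its derivatives in $X$ are continuous in $t\in[0,1]$, and $\cR=O(|X|^2)$. The first three terms on the right belong to $\cP$ for every $t$. Thus \eqref{ode} reads
$$LW=t^\alpha(\hat G_r-1)-\p_tU_0\operatorname{tr}(A_0\hat\Gamma_r)-\Pi\cR,$$
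with $|W(\cdot,0)|\le C\eps$ and $W_t(\cdot,0)=a$. As long as $|W|+|W_t|$ is small, we have $|W_{tt}|\le C(|W|+|W_t|+\eps)$ in the norm of $\cP$. Gronwall's inequality gives existence on $[0,1]$ and (i).

The difference $Z=P(r,a)-P(r,b)$ satisfies $|LZ|\le C\eta(|Z|+|Z_t|)$ and has the same initial data as $\cH(a-b)$. Gronwall's inequality gives first $|Z|+|Z_t|\le C|a-b|$, and then (ii).

Finally $D_y^{k+3}\hat\cF_r[P]=D_y^{k+3}\big(\cR(t,X)\big)$. Since $X$ and all its derivatives in $y$ are $O(\eta)$, and $\cR$ vanishes to second order, we obtain (iii).
\end{proof}

The family is compatible with rescaling. For $\lambda>0$ and $a\in\cP$, let
$$(I_\lambda a)(y)=\lambda^{\kappa-2}a(\lambda y),$$
so that $I_\lambda$ multiplies the coefficients of degree $l$ by $\lambda^{l+\kappa-2}$. For $0<\lambda\le1$ and $P_\lambda=\lambda^{-2}P\circ F_\lambda$, the identity $\kappa\alpha=2-2\kappa$ gives
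\begin{equation}\label{cov}
\hat\cF_{r\lambda}[P_\lambda]=\lambda^{2\kappa-2}\,\hat\cF_r[P]\circ F_\lambda,
\end{equation}
and the same holds for $\cF$. By uniqueness,
\begin{equation}\label{cov2}
P(r,a)_\lambda=P(r\lambda,I_\lambda a).
\end{equation}

\subsection{The iteration}
Let $C_0,\theta,\delta_0$ be as in Lemma \ref{approx}, and put $r_m=\theta^m$. Since $\cH$ is injective, there is $C_1$ such that
\begin{equation}\label{inj}
|a|\le\tfrac12C_1\|\cH a\|_{L^\infty(Q_1)}\qquad\text{for all }a\in\cP.
\end{equation}

\begin{lemma}[Iteration]\label{iter}
If $\eta$ is small and $\eps=\eta^2$, then for each $m\ge0$ there is $b_m\in\cP$ such that $P_m=P(r_m,b_m)$ satisfies
\begin{gather}
|b_m|\le C_1\eta,\qquad|v_{r_m}-P_m|\le\eta r_m^s\quad\text{in }Q_1,\label{ind}\\
\|\cF_{r_m}[P_m]\|'_{s;Q_1}\le C\eta^2r_m^s.\label{res}
\end{gather}
\end{lemma}

\begin{proof}
We construct $b_m$ inductively in the form
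\begin{equation}\label{bm}
b_m=\eta\sum_{j<m}r_j^s\,I_{r_m/r_j}a_j,\qquad a_j\in\cP,\quad|a_j|\le C_0.
\end{equation}
For $m=0$ we have $b_0=0$. Flatness and Lemma \ref{family}(i) give
\begin{equation}\label{zero}
|v_r-P(r,0)|\le C\eps=C\eta^2\quad\text{in }Q_1,\qquad 0<r\le1,
\end{equation}
so \eqref{ind} holds for $m=0$. Assume \eqref{ind} and \eqref{bm} for some $m$, and write $r=r_m$. All constants below are independent of $m$ and $\eta$.

\emph{Step 1: proof of \eqref{res}.} We show that $P_m$ is the rescaling of a member of the family which is still close to $U_0$ at a much larger scale. Let
$$\lambda=r^{s/(k+1)}\in[r,1],\qquad R=r/\lambda,\qquad b^*=I_{1/\lambda}b_m=\eta\sum_{j<m}r_j^s\,I_{R/r_j}a_j.$$
For $l\le1$ we have $l+\kappa-2<0$. So the coefficients of $b^*$ of degree $l$ are bounded by those of $b_m$, hence by $C_1\eta$. For $2\le l\le k+2$ we have $0<l+\kappa-2<k+1$. So the coefficients of degree $l$ are bounded by
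$$C_0\eta\sum_{j<m}r_j^s\Big(1+(R/r_j)^{k+1}\Big)\le C\eta\big(1+R^{k+1}r^{s-k-1}\big)=2C\eta,$$
where we used $0<s<k+1$. Thus $|b^*|\le C\eta$, and Lemma \ref{family} applies to $P(R,b^*)$.

By \eqref{cov2}, $P_m=P(R,b^*)_\lambda$. By \eqref{cov} and Lemma \ref{family}(iii),
$$|D_y^{k+3}\hat\cF_r[P_m]|\le C\eta^2\lambda^{k+1+2\kappa}\le C\eta^2r^s\quad\text{in }Q_1.$$
The derivatives of lower order in $y$ vanish at $y=0$ by \eqref{ode}, so they obey the same bound. Moreover, \eqref{taylor} and Lemma \ref{family}(i) give
$$\|\cF_r[P_m]-\hat\cF_r[P_m]\|'_{s;Q_1}\le C\eps r^s.$$
This proves \eqref{res}.

\emph{Step 2: improvement of the approximation.} Let $w=(v_r-P_m)/(\eta r^s)$. Then $|w|\le1$, and \eqref{diff}, \eqref{taylor}, \eqref{res} give
$$|A-A_0|+|B|+|\cL w|+|w(\cdot,0)|\le C\eta\le\delta_0.$$
Let $a_m$ be the polynomial given by Lemma \ref{approx}, and let $P'=P(r,b_m+\eta r^sa_m)$. By Lemma \ref{family}(ii),
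$$|v_r-P'|\le\eta r^s\big(\tfrac12\theta^{s+2}+C\eta\big)\le\eta r^s\theta^{s+2}\quad\text{in }Q_\theta.$$
Set $b_{m+1}=I_\theta(b_m+\eta r^sa_m)$, which has the form \eqref{bm}. Then $P_{m+1}=(P')_\theta$, and the second inequality in \eqref{ind} holds for $m+1$.

\emph{Step 3: the bound on $b_{m+1}$.} We have $|b_{m+1}|\le\theta^{-2}(C_1+C_0)\eta$, so Lemma \ref{family}(ii) applies. Together with Step 2 and \eqref{zero}, it gives
$$\|\cH b_{m+1}\|_{L^\infty(Q_1)}\le\|P_{m+1}-P(r_{m+1},0)\|_{L^\infty(Q_1)}+C\eta^2\le\eta+C\eta^2\le2\eta.$$
By \eqref{inj}, $|b_{m+1}|\le C_1\eta$. This closes the induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
For $r\in(r_{m+1},r_m]$ let $P^r=(P_m)_{r/r_m}$ and $w=v_r-P^r$. Since $\theta$ is fixed, Lemmas \ref{family} and \ref{iter} give \eqref{Pa}, as well as
$$\|P^r-U_0\|_{C^2([0,1];\cP)}\le C\eta,\qquad\|\cL w\|'_{s;Q_1}\le Cr^s,\qquad|A-A_0|+|B|\le C\eta.$$
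Here $\cL$ is the operator in \eqref{diff} for $P=P^r$.

In $Q_2\cap\{t\ge\frac18\}$ the equation for $v_r$ is uniformly elliptic and concave. The interior Schauder estimates \cite{CC,GT} bound $v_r$ in $C^{s+2}(E)$, with $E$ as in Lemma \ref{partial}. The coefficients $A,B$ do not involve $P^r_{tt}$, so $D_y^jA$ and $D_y^jB$ are bounded in $C^\beta(E)$ for $j\le k$. For small $\eta$, $\cL$ is uniformly elliptic in $E$. Lemma \ref{partial} now gives \eqref{Pb}.

To prove \eqref{Pc}, we read the equation for $w$ as a transport equation for $w_t\in C^1(Q_1)$:
$$\Big|\Big(\p_t+2\sum_{i<n}A^{in}\p_i+B\Big)w_t\Big|\le C\big(r^s+\|D_y^2w\|_{L^\infty(Q_1)}\big).$$
The field $(2A^{in})_{i<n}$ is continuous and has length at most $C\eta\le\frac14$. By Peano's theorem, each point of $B'_{1/4}\times[0,\frac12]$ is joined to $B'_{1/2}\times\{\frac12\}$ by an integral curve of $\p_t+2\sum_{i<n}A^{in}\p_i$. At the upper end of this curve $|w_t|\le Cr^s$, by \eqref{Pb}. Gronwall's inequality along the curve gives \eqref{Pc}.
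\end{proof}

\section{Proof of Theorem \ref{TQ}}\label{s4}

Let $\nu>1$ be a noninteger. We say that a bounded function $f$ is \emph{$C^\nu$ at $y_0$} if $|f-\psi|\le C|y-y_0|^\nu$ in a fixed neighborhood of $y_0$, for a polynomial $\psi$ of degree less than $\nu$ with coefficients bounded by $C$. This property is preserved by sums, products and $C^\nu$ changes of variables. By Campanato's characterization of H\"older spaces, a function which has it uniformly at all points of a ball is bounded in $C^\nu$ in a smaller ball. We shall verify it by the following criterion.

\begin{lemma}\label{camp}
Suppose that $|f|\le1$ in $B_1'$, and that for each $r\in(0,1]$ there is $\psi_r\in\cP$ with $|f-\psi_r|\le r^\nu$ in $B_r'$. Then $f$ is $C^\nu$ at $0$, with a constant depending only on $n,k,\nu$.
\end{lemma}

\begin{proof}
The coefficients of degree $l$ of $\psi_r-\psi_{r/2}$ are $O(r^{\nu-l})$. We sum over dyadic $r$. For $l<\nu$ the coefficients of $\psi_r$ converge as $r\to0$, with error $O(r^{\nu-l})$. For $l>\nu$ they are themselves $O(r^{\nu-l})$. The limits of the former define $\psi$.
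\end{proof}

Fix $\eps$ as in Proposition \ref{P} and take the charts of Lemma \ref{chart}. The universal constant $\delta$ will be decreased finitely many times.

\emph{Step 1: every point lies on the axis of a chart.} By Theorem \ref{TLS} and (H2), $D^2_{x'}u\ge cI$ near $0$. Hence, for $z=(z',q(z'))$ near $0$, the kernel of $D^2u(z)$ is spanned by a vector $(\zeta'(z'),1)$, with $\zeta'$ bounded and continuous. For $x^0\in N_\delta\cap\Om$, the map
$$z'\longmapsto (x^0)'-\big(x^0_n-q(z')\big)\zeta'(z')$$
sends the closed ball of radius $C|x^0|$ into itself, for a suitable $C$, because $q(z')=O(|z'|^2)$. By Brouwer's theorem it has a fixed point. The corresponding $z$ satisfies $|z|\le C\delta$ and $x^0-z\in\ker D^2u(z)$. Thus
$$\Phi_z(x^0)=(0,t_0),\qquad0<t_0\le C\delta.$$
The slice $\{t=t_0\}$ corresponds to a neighborhood of $x^0$, of universal size, in the level set $\{d=d(x^0)\}$. Let $v$ be the flat solution in this chart, and define $r_*$ by $r_*^\kappa=2t_0$.

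\emph{Step 2: tangential regularity of $u$.} For $r_*\le r\le1$, \eqref{Pa} gives
$$\big|v(y,t_0)-r^2P^r(y/r,t_0/r^\kappa)\big|\le Cr^{s+2}\quad\text{for }|y|\le r.$$
By \eqref{Pb} at scale $r_*$, we have $[D_y^{k+2}v(\cdot,t_0)]_{C^\beta(B'_{r_*/2})}\le C$. So for $r\le r_*/2$ the Taylor polynomial of $v(\cdot,t_0)$ gives an approximation of the same order. By Lemma \ref{camp}, $v(\cdot,t_0)$ is $C^{s+2}$ at $0$. Therefore the restriction of $u$ to the level set of $d$ through $x^0$ is $C^{s+2}$ at $x^0$, with a universal constant. Since $x^0$ was arbitrary,
\begin{equation}\label{tan0}
\|u\|'_{s+2;N_\delta}\le C.
\end{equation}

\emph{Step 3: tangential regularity of $Du$.} Take $x^0$ in a smaller neighborhood. All charts have the same slices, so \eqref{tan0} gives $\|v\|'_{s+2;Q_c}\le C$ in the chart at $z$, with $c$ universal. We may assume $r_*\le c$.

Let $r\le c$ and $w=v_r-P^r$. Since $D_y^{k+2}P^r$ does not depend on $y$,
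$$[D_y^{k+2}w(\cdot,t)]_{C^\beta(B_1')}=[D_y^{k+2}v_r(\cdot,t)]_{C^\beta(B_1')}\le Cr^s\qquad\text{for }0\le t\le1.$$
Interpolating with \eqref{Pa}, we get $|D_y^2w|\le Cr^s$ in $Q_1$. Then \eqref{Pc} shows that, for $r_*\le r\le c$,
$$\big|v_t(y,t_0)-r^{2-\kappa}P^r_t(y/r,t_0/r^\kappa)\big|\le Cr^{s+2-\kappa}\le Cr^{s+1}\quad\text{for }|y|< r/4.$$
For $r=r_*$, \eqref{Pb} shows that the derivatives of order $k+1$ of the difference on the left have $C^\beta$ seminorm at most $Cr_*^{1-\kappa}\le C$ in $B'_{r_*/2}$. Its Taylor polynomial therefore supplies the approximation on smaller balls.

By Lemma \ref{camp}, $v_t(\cdot,t_0)$ is $C^{s+1}$ at $0$. So is $D_yv(\cdot,t_0)$, by \eqref{tan0}. Since $D\Phi_z\in C^{s+1}$, we conclude as in Step 2 that
\begin{equation}\label{tan1}
\|Du\|'_{s+1;N_\delta}\le C.
\end{equation}

\emph{Step 4: the Hessian.} From now on we use only the chart at $0$, on a small cylinder $Q_c$. There $\|Dv\|'_{s+1}\le C$ by \eqref{tan1}. The equation $\cF_1[v]=0$ has the form
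\begin{equation}\label{vtt}
v_{tt}=\mathcal N(D_y^2v,\,D_yv_t,\,v_t,\,\Gamma,\,t^\alpha G),
\end{equation}
with $\mathcal N$ smooth on the relevant range. Hence $\|v_{tt}\|'_s\le C$, and \eqref{hess} gives $\|D^2u\|'_{s;N_\delta}\le C$.

The difference $v(\cdot,t)-v(\cdot,t')$ is bounded in $C^{s+2}$ and is $O(|t-t'|)$ in $C^{s+1}$. The same holds for $v_t$ with one derivative less. By interpolation,
$$\|v(\cdot,t)-v(\cdot,t')\|_{C^{k+2}}+\|v_t(\cdot,t)-v_t(\cdot,t')\|_{C^{k+1}}\le C|t-t'|^\beta.$$
Thus the bound
\begin{equation}\label{full}
\|D_y^j\p_t^lv\|_{C^\beta(Q_c)}\le C\qquad\text{for }0\le j\le k+2-l
\end{equation}
holds for $l=0,1$. In particular the blocks $M,p$ of $H=D^2v+v_t\Gamma$ are $C^\beta$. By the equation,
$$H=\begin{pmatrix}M&p\\p^T&p^TM^{-1}p\end{pmatrix}+\frac{t^\alpha G}{\det M}\,e_n\otimes e_n.$$
Since $J^Te_n$ is a constant multiple of $Dd$, \eqref{hess} gives \eqref{decomp} with the stated bounds.

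\emph{Step 5: normal derivatives.} Let $s$ be admissible, so that $t^\alpha G\in C^s(Q_c)$. By interior regularity $v$ is $C^{s+2}$ in $\{t>0\}$. Let $2\le l\le k+2$ and $j\le k+2-l$, and apply $D_y^j\p_t^{l-2}$ to \eqref{vtt}. The right side is a smooth function of derivatives of $\Gamma$ and $t^\alpha G$ of order at most $k$, and of derivatives of $v$ of order at most $k+2$ with at most $l-1$ differentiations in $t$. So \eqref{full} follows for all $l\le k+2$ by induction. Hence $\|v\|_{C^{s+2}(Q_c)}\le C$, and the theorem is proved. \qed

\section{Global regularity and the separation hypothesis}\label{s5}

\subsection{Proof of Corollary \ref{C3}}
Let $\p\Om\in C^{s+2}$. We know that $u\in C^2(\ov\Om)\cap C^\infty(\Om)$ by \cite[Theorem 1.3]{LS}. Convexity gives $|u|\ge cd$, so $|Du|\ge c$ on $\p\Om$. As $u=0$ on $\p\Om$ and $\Om$ is uniformly convex, $u$ separates quadratically at each boundary point.

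The equation is \eqref{MA} with $\alpha=n$ and $g=(\lambda|u|/d)^n$, so every noninteger exponent is admissible. If $\nu\in\{\beta,1+\beta,\dots,s\}$ and $u\in C^{\nu+1}(\ov\Om)$, then $g\in C^\nu$ near $\p\Om$, and Theorem \ref{T1} gives $u\in C^{\nu+2}(\ov\Om)$. Starting from $\nu=\beta$ we reach $u\in C^{s+2}(\ov\Om)$. The converse follows by applying the implicit function theorem to an extension of $u$. \qed

\subsection{Proof of Theorem \ref{T4}}
We adapt the volume argument used for $\alpha=0$ in \cite[Proposition 3.2]{S1}. Constants here depend on the data. The standard barrier, an extension of $\ph$ plus a large multiple of a uniformly convex defining function, shows that $u$ is Lipschitz. Fix a boundary point, take it as the origin with inner normal $e_n$, and subtract $\ell_0$. Then $u\ge0$, and $\phi(x')=u(x',q(x'))$ is bounded in $C^{3,\gamma}$, with $\phi(0)=0$ and $D\phi(0)=0$.

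If $u\le h$ on a convex set $E\subset\ov\Om$ and $x^0\in E$, then
\begin{equation}\label{vol}
d(x^0)^\alpha|E|^2\le Ch^n.
\end{equation}
Indeed $d$ is concave, so $d\ge d(x^0)/2$ on $\frac12(x^0+E)$. This set contains an ellipsoid of volume $c|E|$. On it we compare $u$ with the quadratic polynomial which equals $h$ on its boundary and has Hessian determinant $c\,d(x^0)^\alpha$. Since $u\ge0$ at the center, \eqref{vol} follows.

Suppose that $\phi_{11}(0)\le r^{1+\gamma}$, with $r$ small. Since $\phi\ge0$ and the cubic terms cancel,
$$\phi(\pm re_1)\le\phi(re_1)+\phi(-re_1)\le Cr^{3+\gamma}=:h.$$
Let $E$ be the simplex whose vertices are the boundary points above $0$, $\pm re_1$, and $ch^{1/2}e_j$ for $2\le j\le n-1$. Then $u\le h$ on $E$. By uniform convexity $q(\pm re_1)\ge cr^2$. Hence $|E|\ge cr^3h^{(n-2)/2}$, and $d\ge cr^2$ at the midpoint of the two vertices above $\pm re_1$. Now \eqref{vol} gives
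$$r^{6+2\alpha}\le Ch^2\le Cr^{6+2\gamma},$$
which is false for a fixed small $r$, because $\gamma>\alpha$. The direction $e_1$ was arbitrary. So $D^2\phi(0)\ge cI$, and $u\ge c|x|^2$ on $\p\Om\cap B_{c_1}$ for some $c_1>0$.

Next let $x\in\p\Om\setminus B_{c_1}$ and suppose that $u(x)\le h$, with $h$ small. Uniform convexity gives $x_n\ge c$ and $d(x/2)\ge c$. The simplex with vertices $0$, $x$ and the boundary points above $ch^{1/2}e_j$, $j<n$, has volume at least $ch^{(n-1)/2}$. By \eqref{vol}, $h\ge c$. This proves quadratic separation.

By Theorem \ref{T1}, $u$ is $C^{2,\beta}$ in a neighborhood of $\p\Om$ in $\ov\Om$, and $D^2u>0$ at the interior points of that neighborhood. If $u$ were not strictly convex in $\Om$, then by \cite{C1} it would be affine on a segment joining an interior point to $\p\Om$, which is impossible. The interior estimates of \cite{C2} complete the proof. \qed

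\subsection{Proof of Theorem \ref{T5}}
Parts (a) and (b) are in the spirit of the known examples for $\det D^2u=1$ and $\det D^2u=0$ in \cite{W,CNS2}. Write $x=(x_1,\xi)$ with $\xi\in\R^{n-1}$, and put
$$\sigma=1-|\xi|^2,\qquad\rho=1-|x|^2=\sigma-x_1^2,\qquad m=\max\Big\{\alpha,\frac{1+\alpha}2\Big\}.$$

\begin{lemma}\label{barrier}
There is $K_0\ge2$, depending only on $n,\alpha$, with the following property. Let $\bar u=\Psi(\sigma)$, with $\Psi\in C([0,1])\cap C^2((0,1])$, satisfy
\begin{equation}\label{K0}
D_\xi^2\bar u=-2\Psi'I+4\Psi''\xi\otimes\xi\ge K_0\,(I+\sigma^{m-1}\xi\otimes\xi).
\end{equation}
If $u\in C(\ov B_1)$ is convex, $\det D^2u\le2\rho^\alpha$ in $B_1$, and $u=\bar u$ on $\p B_1$, then $\bar u-\sigma^m\rho\le u\le\bar u$.
\end{lemma}

\begin{proof}
The upper bound follows from the convexity of $u$ in $x_1$. Let $\underline u=\bar u-\sigma^{m+1}+x_1^2\sigma^m$. Then $\underline u_{11}=2\sigma^m$ and $D_\xi\underline u_1=-4mx_1\sigma^{m-1}\xi$. Since $x_1^2\le\sigma\le1$,
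$$D_\xi^2\underline u-\frac{D_\xi\underline u_1\otimes D_\xi\underline u_1}{\underline u_{11}}\ge D^2_\xi\bar u-C(I+\sigma^{m-1}\xi\otimes\xi).$$
For $K_0=C+2$, the function $\underline u$ is therefore convex, and
$$\det D^2\underline u\ge2\sigma^m(1+\sigma^{m-1}|\xi|^2)\ge2\max\{\sigma^m,\sigma^{2m-1}\}=2\sigma^\alpha\ge2\rho^\alpha.$$
The comparison principle gives $u\ge\underline u$.
\end{proof}

On $\p B_1$ we have $\sigma=x_1^2$. On the segment from $0$ to $e_n$ we have $\rho=\sigma$, and $\sigma$ is a smooth coordinate near $e_n$. By Taylor's formula, a function comparable to $\sigma^p$ as $\sigma\to0$, with $p$ a noninteger, is not $C^\nu$ for any $\nu>p$.

\emph{Proof of (a).} Here $m=\frac{1+\alpha}2\in(\frac12,1)$, and $\Psi=K_0(\sigma^{m+1}-3\sigma)$ satisfies \eqref{K0}. The boundary data are $K_0(|x_1|^{3+\alpha}-3x_1^2)\in C^{3,\alpha}$. On the segment, $u+3K_0\sigma$ is comparable to $\sigma^{m+1}$, and $1<m+1<2$. So $u\notin C^{1,1}$.

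\emph{Proof of (b).} Here $m=\alpha\ge1$, and $\Psi=-K\sigma+\sigma^2\sin\log\sigma$ satisfies \eqref{K0} for large $K$. The boundary data are $-Kx_1^2+x_1^4\sin\log x_1^2\in C^{3,1}$. On the segment,
$$\sin\log\sigma-1\le\sigma^{-2}(u+K\sigma)\le\sin\log\sigma.$$
The middle term is bounded and has no limit as $\sigma\to0$. So $u\notin C^2$.

\emph{Proof of (c).} Take $\Psi=-K\sigma$ with $K$ large, so that $\ph=-Kx_1^2$.

First let $\alpha>1$ be a noninteger and $g_0=1$. For $0<\eps<1$, the function $\chi=-K\sigma-\eps\rho^{1+\alpha}$ satisfies $\chi_{11}\le2(1+\alpha)\eps\rho^\alpha$ and $|D^2\chi|\le C(K)$. At an interior maximum of $u-\chi$ we would have $D^2\chi\ge0$ and, by Hadamard's inequality,
$$\rho^\alpha\le\det D^2\chi\le\prod_i\chi_{ii}\le C(K)\eps\rho^\alpha.$$
Hence $u\le\chi$ for small $\eps$. With Lemma \ref{barrier}, this shows that $-K\sigma-u$ is comparable to $\sigma^{1+\alpha}$ on the segment. So $u\notin C^{s+2}$ for any $s>\alpha-1$, in particular for $s=\alpha$.

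Now let $\alpha$ be an integer, and put
$$s=2\alpha+\tfrac12,\qquad p=1+\alpha+\tfrac s2=2\alpha+\tfrac54<s+2.$$
Let $u^0$ and $u^1$ be the solutions for $g_0=1$ and $g_0=1+|x_1|^s$. Both are radial in $\xi$, by uniqueness. Suppose that both are $C^{s+2}$ near $e_n$. We show that, for $K$ large, $w=u^0-u^1$ is comparable to $\sigma^p$ on the segment, which is a contradiction.

By comparison and Lemma \ref{barrier}, $0\le w\le\rho$. For $u=u^0$ or $u^1$, write $u=-K\sigma-V(x_1,\sigma)$. Then $V$ is $C^4$ near the origin in $\{\sigma\ge x_1^2\}$, and $0\le V\le\sigma^2$. Letting $r\to0$ in $r^{-4}V(rx_1,r^2\sigma)$, we find that $V_\sigma(0)=V_{1\sigma}(0)=0$, and that $V_{\sigma\sigma}(0)$ and $V_{11\sigma}(0)$ are bounded by an absolute constant. So there is $\sigma_0=\sigma_0(K)>0$ such that
$$|D_\xi^2u-2KI|\le C,\qquad|D_\xi u_1|\le C\sigma^{1/2}\qquad\text{in }E=B_1\cap\{\sigma<\sigma_0\},$$
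with $C$ independent of $K$.

We apply \eqref{dTheta} with $x_1$ in the role of $t$. With $\tau=x_1\sigma^{-1/2}\in(-1,1)$ and $\omega(\tau)=|\tau|^s(1-\tau^2)^\alpha$, we obtain
$$\cL w:=A^{ij}w_{ij}=-\frac{\sigma^{p-1}\omega(\tau)}{\det D_\xi^2u^1}\quad\text{in }E.$$
Here $A\ge0$, $A^{11}=1$, and $|A^{1j}|\le C\sigma^{1/2}/K$, $|A^{ij}|\le C\sigma/K$ for $i,j\ge2$. Consequently, for fixed $\psi\in C^2([-1,1])$ and fixed $p'>0$,
$$\cL\big(\sigma^{p'}\psi(\tau)\big)=\sigma^{p'-1}\big(\psi''(\tau)+O(1/K)\big).$$
Let $\psi$ solve $-\psi''=\omega-\eps$, $\psi(\pm1)=0$, with $\eps>0$ so small that $\psi(0)>0$. Put
$$Z_1=\sigma^p(1-\tau^2),\qquad Z_2=\sigma^p\psi(\tau),\qquad Z_3=\sigma^{p+1}(1-\tau^2).$$
These functions vanish on $\p B_1$. If $K$ is large depending only on $n$ and $\alpha$, then in $E$
$$\cL Z_1\le-\sigma^{p-1},\qquad\cL Z_2\ge-\sigma^{p-1}\omega,\qquad\cL Z_3\le0.$$
Choose $\Lambda\ge1$ so large that $w\le\Lambda Z_1$ and $Z_2\le\Lambda Z_3$ on $\{\sigma=\sigma_0\}$. Since $1\le\det D_\xi^2u^1\le(3K)^{n-1}$, the maximum principle gives
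$$(3K)^{1-n}(Z_2-\Lambda Z_3)\le w\le\Lambda Z_1\quad\text{in }E.$$
Setting $\tau=0$ proves the claim. So one of $u^0,u^1$ is the required example. \qed

\section{The charts and the linear estimates}\label{s6}

\subsection{Proof of Lemma \ref{chart}}
We first check that Theorem \ref{TLS} applies at nearby boundary points $z$. It gives $|Du(z)|\le C|z|$. Also $D^2\ph(0)\ge2\mu I$. So the boundary values of $u-\ell_z$ have Hessian $D^2\ph-u_n(z)D^2q\ge\mu I$ in a fixed ball $B'_{c_1}$, and they vanish together with their gradient at $z'$. On the rest of $\p\Om$ we have $u-\ell_z\ge\mu c_1^2-C|z|$. Hence, for $|z|\le c$, the function $u-\ell_z$ satisfies (H1)--(H3) at $z$ after a rigid motion, with a smaller universal $\mu$.

Let $T_z$ be the resulting linear map of Theorem \ref{TLS}, composed with the rotation. Put
$$\tilde u(x)=(u-\ell_z)(z+T_zx),\qquad t(x)=\tilde c\,d(z+T_zx),\qquad\Phi(x)=(x',t(x)),$$
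where $\tilde c$ is chosen so that $Dt(0)=e_n$. Let $v=\tilde u\circ\Phi^{-1}$. The chain rule gives
$$D^2\tilde u=D\Phi^T(D^2v+v_t\Gamma)D\Phi,\qquad\Gamma=\big(D\Phi^{-T}\,D^2t\,D\Phi^{-1}\big)\circ\Phi^{-1},$$
where $D\Phi^{-1}$ denotes the inverse matrix. So \eqref{flat} holds near the origin with
$$G\circ\Phi=(\det T_z)^2\,\tilde c^{-\alpha}(\det D\Phi)^{-2}g(z+T_z\,\cdot).$$
The functions $\Gamma,G$ are bounded in $C^s$, and $\phi$ is bounded in $C^{s+2}$.

All limits below are taken as $r\to0$, at a rate depending only on $n,\alpha,s,\mu$. The map $\Phi_r=F_r^{-1}\Phi F_r$ has the form $(x',r^{-\kappa}t(F_rx))$. It differs from the identity by $O(r^\kappa)$ in $C^{2,\beta_0}$ on bounded sets. Since $v_r=(r^{-2}\tilde u\circ F_r)\circ\Phi_r^{-1}$, Theorem \ref{TLS} shows that $v_r$ is bounded in $C^{2,\beta_0}(Q_{1/2})$ and tends to $U_0$ uniformly there. By interpolation, and since $v_{r/4}=(v_r)_{1/4}$,
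$$v_r\to U_0\quad\text{in }C^{2,\beta_0/2}(Q_2).$$
Clearly $\|\Gamma_r\|_{C^s(Q_2)}\le Cr^\kappa$. Passing to the limit in the equation and in the boundary values, we get $G(0)=1$ and $\phi=\frac12|y|^2+o(|y|^2)$. Hence $G_r\to1$ in $C^s$ and $\phi_r\to\frac12|y|^2$ in $C^{s+2}$. So $v_{r_0}$ is $\eps$-flat for some $r_0=r_0(\eps)$, and we set
$$\Phi_z(x)=F_{r_0}^{-1}\Phi\big(T_z^{-1}(x-z)\big),\qquad C_*=r_0^{-2}.$$
Identity \eqref{hess} follows from the chain rule above and \eqref{scale}.

Finally, $D_yv_t(0)=r^{1-\kappa}D_y(v_r)_t(0)$ and $v_{tt}(0)=r^{2-2\kappa}(v_r)_{tt}(0)$ for all small $r$, so both vanish. Thus $D^2\tilde u(0)=\operatorname{diag}(1,\dots,1,0)$, and $\ker D^2u(z)=\R\,T_ze_n=\ker\pi_z$. \qed

\subsection{Proof of Lemma \ref{approx}}
\emph{Step 1: a barrier.} Let $\delta_0\le\frac12$, $|y_0|\le\frac12$, and
$$\psi=\delta_0+4|y-y_0|^2+20n(2t-t^2).$$
Then $\psi\ge|w|$ on $\p Q_1$, and $\cL\psi\le16n-20n<-\delta_0$. Since $A\ge0$, the maximum principle gives $|w|\le\psi$. Hence
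\begin{equation}\label{wbar}
|w|\le\delta_0+40nt\qquad\text{for }|y|\le\tfrac12.
\end{equation}

\emph{Step 2: the model equation.} Let $h\in C(Q_{1/2})$ solve $Lh=0$ in the interior, with $|h|\le1$ and $h(\cdot,0)=0$. As in \cite[Section 6.2]{LS}, all derivatives $D_y^jh$ are bounded in $Q_{1/4}$. We recall why. On a smaller cylinder, a barrier as above gives $|h|\le Ct$. The interior gradient estimate, rescaled by $F_r$ with $r^\kappa\sim t$, then gives $|D_yh|\le Ct^{1-1/\kappa}$. Together these imply
$$|h(y+e,t)-h(y,t)|\le C|e|^\kappa.$$
The difference on the left is again a solution vanishing at $t=0$. Repeating the argument, the $N$-th differences in $y$ are $O(|e|^{N\kappa})$ for every $N$. This gives the bounds.

Integrating the equation twice in $t$, we find $h=tf(y)+\cK h$ in $Q_{1/4}$. Evaluating at a fixed $t>0$ shows that all derivatives of $f$ are bounded. Let $a=\Pi f$, so that $|a|\le C_0$. Iterating the identity gives
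$$h-\cH a=\sum_{j=0}^{k+2}\cK^j\big(t(f-a)\big)+\cK^{k+3}h.$$
In $Q_\theta$ we have $t^{2+\alpha}\le\theta^2$. So the term with index $j$ is bounded by $C\theta^{2j}|\Delta^j(f-a)|\le C\theta^{k+3}$, and the last term by $C\theta^{2k+6}$. Since $k+3>s+2$, we can fix $\theta$ such that
$$|h-\cH a|\le\tfrac14\theta^{s+2}\quad\text{in }Q_\theta.$$

\emph{Step 3: compactness.} Suppose that, with these $C_0$ and $\theta$, the lemma fails along a sequence $w_j$ with $\delta_0\to0$. On each compact subset of the interior of $Q_1$ the operators are eventually uniformly elliptic. By the Krylov-Safonov estimate, a subsequence converges locally uniformly to a viscosity solution $h$ of $Lh=0$, which is smooth in the interior. By \eqref{wbar}, $h$ extends continuously by zero to $Q_{1/2}\cap\{t=0\}$, and the convergence is uniform in $Q_{1/2}$. Step 2 gives a contradiction for large $j$. \qed

\subsection{Proof of Lemma \ref{partial}}
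Let $[f]_\beta'$ be the supremum over $t$ of the $C^\beta$ seminorm of $f(\cdot,t)$. We claim that
\begin{equation}\label{LP}
[D_yDw]_{C^\beta(\R^n)}\le C[\Delta w]'_\beta\qquad\text{for }w\in C_c^2(\R^n).
\end{equation}
For $i<n$, the Littlewood-Paley piece of $w_{il}$ at frequency $2^j$ is $2^{jn}K(2^j\cdot)*\Delta w$, where $K$ is the $y_i$ derivative of a Schwartz function. Thus $K$ has integral zero on each horizontal slice, and the piece is bounded by $C2^{-j\beta}[\Delta w]'_\beta$. This proves \eqref{LP}. Any elliptic operator with constant coefficients reduces to $\Delta$ by a linear map preserving the family of horizontal slices, so \eqref{LP} holds for it as well.

Let $k=0$. We freeze the coefficients at the center $X$ of a ball $B_\varrho(X)\subset E$, and apply \eqref{LP} to $w$ times a cutoff function. Because $A^{nn}=1$, the error $(A^{ij}-A^{ij}(X))w_{ij}$ does not contain $w_{tt}$. Hence
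$$[D_yDw]_{C^\beta(B_{\varrho/2}(X))}\le C\varrho^\beta[D_yDw]_{C^\beta(B_\varrho(X))}+C\varrho^{-3}\big(\|\cL w\|'_{\beta;E}+\|w\|_{C^2(B_\varrho(X))}\big).$$
The equation bounds $|w_{tt}|$ by $C(|D_yDw|+|w_t|+|\cL w|)$. So, by interpolation, $\|w\|_{C^2}$ is at most an arbitrarily small multiple of $[D_yDw]_{C^\beta}$ plus a multiple of $\|w\|_{L^\infty}+\|\cL w\|_{L^\infty}$. The usual absorption argument \cite[proof of Theorem 6.2]{GT} now bounds $Dw$ and $D_yDw$ in $C^\beta$ on smaller cylinders.

For $k\ge1$, we apply this successively to $D_y^jw$, $j=1,\dots,k$. Since $D_yA^{nn}=0$, the commutator $[\cL,D_y^j]w$ involves only $D_y^iDw$ with $i\le j$, and these were estimated at the previous stage. \qed

\end{document}
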